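\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\FZ}{\mathcal F_{\ZZ}}
\newcommand{\FR}{\mathcal F_{\RR}}
\newcommand{\FT}{\mathcal F_{\TT}}
\newcommand{\ii}{\mathbf i}
\newcommand{\jj}{\mathbf j}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A Balian--Low theorem for common tiles of three lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two lattices of the same volume always have a bounded measurable common tile.
We show that a measurable set which tiles, at any level, with $\ZZ^2$ and with
its rotations by $30^\circ$ and $60^\circ$ must have infinite second moment.
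The cause is the definiteness of a binary quadratic form attached to the three
lattices. We prove that this is the only obstruction to a bounded measurable
common multi-tile, both for three lattices in $\RR^d$ with pairwise dense sums
and for any finite set of rotations of $\ZZ^2$. The main tools are the weak type
inequality for singular integrals and a rounding lemma for flows in
$\ZZ^2$-actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function $f\in L^1(\RR^d)$ \emph{tiles with a lattice $L$ at level $m$} if
$$
\sum_{\ell\in L}f(x+\ell)=m\quad\text{for almost every }x\in\RR^d .
$$
A measurable set is a \emph{tile} for $L$ if its indicator function tiles at
level $1$, and a \emph{multi-tile} if it tiles at some level $m\ge1$.

Steinhaus asked for a planar set which tiles with all rotations of $\ZZ^2$.
Jackson and Mauldin \cite{JM} constructed one when measurability is not
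required. A measurable solution has to be unbounded \cite{Beck,Kol96}, and its
moments of order greater than $46/27$ have to be infinite \cite{KW}. The proofs
of these restrictions use infinitely many rotations.

For finitely many lattices $L_1,\dots,L_n$ of the same volume, Kolountzakis
\cite{Kol97} found a measurable common tile when the dual lattices have a direct
sum. Han and Wang \cite{HW} removed this condition for $n=2$. Still for $n=2$,
Grepstad and Kolountzakis \cite{GK} made the tile bounded. Greb\'ik and
Kolountzakis \cite{GbK} then placed it inside the sum of two given fundamental
domains, by rounding a fractional tile with the matching theorem of Bowen, Kun
and Sabok \cite{BKS}.

The present paper asks what happens for $n\ge3$. Three commensurable lattices
can fail to have a common tile for reasons of parity \cite{LS,Spe}, but they
always have a bounded common multi-tile. We find an obstruction of a different
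kind, which persists at every level. Unless we say otherwise, we assume that
\begin{equation}\label{dense}
\begin{gathered}
L_1,\dots,L_n\subseteq\RR^d\text{ have volume }1,\\
\text{and }L_i+L_j\text{ is dense in }\RR^d\text{ for }i\ne j.
\end{gathered}
\end{equation}
Density means that $L_i^*\cap L_j^*=\{0\}$, which is weaker than the condition
of \cite{Kol97}. By the \emph{rank} of a family of lattices we mean the rank of
their sum as an abstract group.

Call three lattices $L_1,L_2,L_3$ \emph{elliptic} if there are real $d\times2$
matrices $P_1,P_2$ and a real $d\times(d-2)$ matrix $H$ such that
\begin{itemize}
\item the columns of $P_1$, $P_2$, $P_1+P_2$ belong to $L_1$, $L_2$, $L_3$
respectively, and the columns of $H$ belong to all three lattices,
\item the quadratic form $(s,t)\mapsto\det(H\,|\,sP_1+tP_2)$ is definite.
\end{itemize}
In the plane there is no $H$. The rotations of $\ZZ^2=\ZZ[i]$ by $0^\circ$,
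$30^\circ$ and $60^\circ$ are elliptic, because
$1+ie^{i\pi/6}=e^{i\pi/3}$ and $|s+tie^{i\pi/6}|^2=s^2-st+t^2$.

\begin{theorem}\label{th:BL}
Let $L_1,L_2,L_3$ satisfy \eqref{dense} and be elliptic. If an integer-valued
function $f\in L^1(\RR^d)$ tiles with all three at a nonzero level, then
$$
\int_{\RR^d}|x|^2\,|f(x)|\,dx=\infty .
$$
In particular, the three lattices have no bounded measurable common tile or
multi-tile.
\end{theorem}

So the theorems of \cite{GK,GbK} do not extend to three lattices, and three
rotations already force a measurable Steinhaus set to be unbounded. As in the
Balian--Low theorem for Gabor bases \cite{Dau}, a finite second moment is shown
to be incompatible with a winding number.

Our second result says that ellipticity is exactly the obstruction. Its
hypothesis on ranks is empty for $n=3$.

\begin{theorem}\label{th:criterion}
Let $L_1,\dots,L_n$ satisfy \eqref{dense}, and suppose that no four of them have
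rank $d+2$. The following are equivalent.
\begin{enumerate}
\item[(a)] No three of the lattices are elliptic.
\item[(b)] Some bounded, measurable, integer-valued function of bounded support
tiles with every $L_j$ at level $1$.
\item[(c)] For every large integer $m$, some bounded measurable set tiles with
every $L_j$ at level $m$.
\item[(d)] Some integer-valued $f$ with $\int(1+|x|^2)|f|<\infty$ tiles with
every $L_j$ at a nonzero level.
\end{enumerate}
\end{theorem}

The sign of the discriminant really matters here. If a planar lattice $L$ of
volume $1$ meets the axes only at $0$, then $L$, $\mathrm{diag}(2,\frac12)L$ and
$\mathrm{diag}(3,\frac13)L$ have rank $4$, just like the three rotations above.
Their form is indefinite, so they do have a bounded common multi-tile.

For the lattices of the Steinhaus problem no hypothesis is needed, not even
\eqref{dense}.

\begin{theorem}\label{th:rotations}
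Let $u_1,\dots,u_n$ be complex numbers of modulus $1$. The lattices $u_j\ZZ[i]$
have a bounded measurable common multi-tile if and only if there are no three
$u_j$ which are linearly dependent over $\QQ(i)$ while no two of these three are.
\end{theorem}

In the positive direction we reach level $1$ only with integer-valued functions,
and sets only at large levels. We do not prove that (a) gives a bounded
\emph{set} at level $1$, nor that the exponent $2$ in Theorem~\ref{th:BL} is
optimal.

\subsection{Tiling as a rounding problem}\label{ss:rounding}

Let $D_j$ be a half-open fundamental parallelepiped of $L_j$. The function
$\one_{D_1}*\dots*\one_{D_n}$ is bounded, has bounded support and tiles with
every $L_j$ at level $1$. The problem is to make it integer-valued.

Put $\Gamma=L_1+\dots+L_n$ and $R=\ZZ[\Gamma]$. For a subgroup $\Delta$ let
$I_\Delta$ be the ideal generated by the elements $\delta-1$,
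$\delta\in\Delta$, and write $I_j=I_{L_j}$. Let $\FZ\subseteq\FR$ be the
integer-valued and the real-valued bounded measurable functions of bounded
support, modulo null sets. They are $R$-modules under
$(\gamma f)(x)=f(x+\gamma)$. Put $\FT=\FR/\FZ$, where $\TT=\RR/\ZZ$. Unless
marked otherwise, tensor products of modules are over $R$.

For $\mathcal F=\FZ$ or $\FR$, periodization identifies
$\mathcal F/I_j\mathcal F$ with the corresponding bounded functions on
$\RR^d/L_j$. Let
$$
Q=\operatorname{coker}\Big(R\longrightarrow\bigoplus_jR/I_j\Big).
$$
This is the module with generators $e_1,\dots,e_n$ and relations $I_je_j=0$ and
$\sum e_j=0$. Some element of $\mathcal F$ tiles with all the $L_j$ at level $1$
if and only if $(1,\dots,1)$ has class $0$ in $\mathcal F\otimes Q$. We have just
seen that this holds for $\FR$.

Call an $R$-module $M$ \emph{good} if $\FZ\otimes M\to\FR\otimes M$ is injective.
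Equivalently, $\Tor_1(\FR,M)\to\Tor_1(\FT,M)$ is onto. Statement (b) follows if
$Q$ is good.

If we give up measurability then $Q$ is always good, as we show after
Lemma~\ref{lm:tor}. Consequently, under \eqref{dense} and for all large $m$, some
bounded set meets every coset of every $L_j$ in exactly $m$ points. For two
lattices measurability comes for free \cite{GbK}. For three elliptic lattices,
by Theorem~\ref{th:BL}, it cannot be had.

\section{The internal plane}\label{s:plane}

\begin{lemma}\label{lm:pair}
Any two of the lattices have rank at least $d+2$.
\end{lemma}

\begin{proof}
Otherwise $L_i\cap L_j$ contains a basis of a hyperplane $V$. The lattices
$L_i\cap V$ and $L_j\cap V$ are commensurable and $L_i,L_j$ have the same volume.
Hence the images of $L_i$ and $L_j$ in the line $\RR^d/V$ are commensurable, and
their sum is not dense.
\end{proof}

Suppose now that $\Gamma=L_1+L_2+L_3$ has rank $d+2$. Put
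$W=\Gamma\otimes_\ZZ\RR$ and $W_j=L_j\otimes_\ZZ\RR$, and let $\pi:W\to\RR^d$ be
the linear map extending the inclusion of $\Gamma$. The plane $N=\ker\pi$ is a
complement of each $W_j$. Let $A_j:W\to N$ be the projection along $W_j$, and put
$$
B_j=A_j-A_1,\qquad j=2,3 .
$$
The $B_j$ vanish on $N$, so $B_jp$ depends only on $\pi p$. By
Lemma~\ref{lm:pair} we have $W_i+W_j=W$ for $i\ne j$. Hence $B_j$ maps $W_1$ onto
$N$, with kernel $W_1\cap W_j$.

\begin{lemma}\label{lm:T}
Three lattices are elliptic if and only if they have rank $d+2$ and $B_3=TB_2$
for a linear map $T:N\to N$ without real eigenvalues. Moreover, if the rank is
$d+2$ and $B_3=TB_2$, then $T$ is not a scalar.
\end{lemma}

\begin{proof}
Suppose that $H,P_1,P_2$ satisfy the first condition in the definition of
ellipticity, and that $(H|P_1)$, $(H|P_2)$ and $(H|P_1+P_2)$ are invertible. The
rank is then at most $d+2$, hence equal to it, and the columns of $H,P_1,P_2$
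form a basis of $W$. Let $(h,\alpha,\beta)$ be the coordinates in this basis,
and let a bar denote reduction modulo the span of $H$. On $N$ we have
$\bar P_1\alpha+\bar P_2\beta=0$, and $\beta$ is a coordinate. For
$v=(h,\alpha,0)\in W_1$ we get, in this coordinate,
$$
B_2v=-\bar P_2^{-1}\bar P_1\alpha,\qquad
B_3v=-(\bar P_1+\bar P_2)^{-1}\bar P_1\alpha .
$$
Thus $B_3=TB_2$ with $T=(\bar P_1+\bar P_2)^{-1}\bar P_2$. This map has no real
eigenvalue exactly when $\det(s\bar P_1+t\bar P_2)$ is definite.

Conversely, suppose that the rank is $d+2$ and $B_3=TB_2$. Then $W_1\cap W_2$ is
a rational subspace of dimension $d-2$ contained in $W_3$, and we take $H$ in
it. Complete $H$ to a basis of $W_3$ by two vectors of $L_3\cap(L_1+L_2)$, and
write these as the columns of $P_1+P_2$. Since $W_3\cap W_1=W_3\cap W_2$ is the
span of $H$, we are in the situation of the first paragraph.

Finally, if $T=t$ is a scalar then $\bar P_2=t(\bar P_1+\bar P_2)$ and
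$\bar P_1=(1-t)(\bar P_1+\bar P_2)$. The three invertible matrices above have
integer determinants, so $t^2$ and $(1-t)^2$ are rational, and so is $t$. The
images of $L_1$ and $L_2$ modulo the span of $H$ are then commensurable,
contrary to \eqref{dense}.
\end{proof}

\section{The elliptic case}\label{s:elliptic}

The idea is to view a common tile as transporting one lattice of $N$ to another.
Ellipticity forces the flux of this transport to be a coboundary, up to a linear
term. Integrality determines the flux modulo $1$, and the two facts contradict
each other. The last step is the shearing argument familiar from Furstenberg's
work on skew products \cite{Fur}.

\begin{proof}[Proof of Theorem~\ref{th:BL}]
Suppose that $f$ tiles at level $m\ne0$ and has finite second moment. Identify
$N$ with $\RR^2$, with standard basis $\ii,\jj$. Let $Y=W/\Gamma$, a torus on
which $N$ acts by translations. The symbols $\partial_1,\partial_2$ denote
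derivatives along $N$. A sum $\sum_p$ runs over $p\in w+\Gamma$, where $w\in Y$.
Moving $w$ by $y\in N$ adds $y$ to each $A_jp$, and changes neither $\pi p$ nor
$B_jp$.

\medskip\noindent\textbf{1. The flux.}
The group $\Lambda_j=A_j\Gamma$ is a lattice in $N$. Let
$m_j=m[\Gamma\cap W_j:L_j]$. Summing first over cosets of $L_j$, we get for
almost every $w$
\begin{equation}\label{push}
\sum_pf(\pi p)\,\varphi(A_jp)=m_j\sum_{\lambda\in\Lambda_j}\varphi(A_jw+\lambda)
\end{equation}
for all compactly supported functions $\varphi$ on $N$. For integrable $\varphi$
the mean of the left side does not depend on $j$, because $A_jp-A_1p$ depends
only on $\pi p$. Hence neither does $\rho=m_j/\operatorname{vol}\Lambda_j\ne0$.

Fix $\phi\in C_c^\infty(N)$ of integral $1$ whose Fourier transform vanishes on
$\Lambda_j^*\setminus\{0\}$ for $j=1,2,3$. For example, convolve a bump function
with the normalized indicators of fundamental domains. For $\varphi=\phi$ both
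sides of \eqref{push} equal $\rho$. Define $V_2,V_3\in L^1(Y,N)$ by
$$
V_j(w)=\sum_pf(\pi p)\,B_jp\int_0^1\phi(A_1p+\tau B_jp)\,d\tau .
$$
Their divergence along $N$ is
\begin{equation}\label{div}
\operatorname{div}V_j=\sum_pf(\pi p)\big(\phi(A_jp)-\phi(A_1p)\big)=0 .
\end{equation}
Since $B_3=TB_2$, we also have
\begin{equation}\label{second}
V_3-TV_2=\partial_1S_1+\partial_2S_2 ,
\end{equation}
where, writing $q=B_3p-B_2p=(q_1,q_2)$,
$$
S_a(w)=\sum_pf(\pi p)\,q_a\,B_3p\int_0^1\!\!\int_0^1
\tau\,\phi(A_1p+\tau B_2p+\sigma\tau q)\,d\sigma\,d\tau .
$$
The second moment of $f$ is finite, so $S_1,S_2\in L^1(Y,N)$.

\medskip\noindent\textbf{2. The flux is a coboundary.}
Let $\zeta$ be a nonzero linear form on $W$ which is integer-valued on $\Gamma$,
and let $\eta\in\RR^2$ be its restriction to $N$. Then $\eta\ne0$, since $\Gamma$
is dense in $\RR^d$. Put $\eta^\perp=(-\eta_2,\eta_1)$. By \eqref{div} we can
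write $\widehat V_2(\zeta)=2\pi i\,g(\zeta)\,\eta^\perp$ with a scalar
$g(\zeta)$. Taking the inner product of \eqref{second} with $\eta$, and using
\eqref{div} for $V_3$, we obtain
$$
g(\zeta)=-\frac{\eta_1\,\eta\cdot\widehat S_1(\zeta)
+\eta_2\,\eta\cdot\widehat S_2(\zeta)}{\eta\cdot T\eta^\perp}.
$$
The denominator does not vanish, because $T$ has no real eigenvalue. Thus $g$
comes from $S_1,S_2$ through multipliers $\mu(\eta)$ which are smooth on
$\RR^2\setminus\{0\}$ and homogeneous of degree $0$.

Such a multiplier is of weak type $(1,1)$ on $\RR^2$ \cite{Ste}. The same then
holds for trigonometric polynomials $P$ of mean zero on $Y$, by the transference
argument of de Leeuw and Calder\'on \cite{dL,Cal}, which we recall. Take a
Schwartz function $\chi$ with $|\chi|\ge1$ on the unit disc and $\widehat\chi$
compactly supported. The multiplier sends $y\mapsto P(w+y)\chi(y/r)$ to
$(\mu P)(w+y)\chi(y/r)+o(1)$, uniformly in $w,y$ as $r\to\infty$. Apply the
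planar inequality, integrate over $w$ and divide by $r^2$.

The Fej\'er means of $S_1,S_2$ converge in $L^1$. Hence the Fej\'er means of the
series $\sum_{\zeta\ne0}g(\zeta)e^{2\pi i\zeta(w)}$ converge in measure to a real
measurable function $G$. Their derivatives $\partial_1$ are the Fej\'er means of
$V_2\cdot\jj-c$, where $c$ is the mean of $V_2\cdot\jj$. Therefore, for every
$s>0$ and almost every $w$,
\begin{equation}\label{cob}
J_s(w):=\int_0^sV_2(w+r\ii)\cdot\jj\,dr=cs+G(w+s\ii)-G(w).
\end{equation}

\medskip\noindent\textbf{3. The flux modulo $1$.}
By the definition of $V_2$,
$$
J_s(w)=\sum_pf(\pi p)\int_{[A_1p,A_2p]}\alpha_s,\qquad
\alpha_s=\Big(\int_0^s\phi(y+r\ii)\,dr\Big)dy_2 .
$$
The number of segments $[A_1p,A_2p]$ which have $f(\pi p)\ne0$ and meet a given
disc has mean $O(\int(1+|x|)|f|)$. So this sum, and the similar sums below, are
finite for almost every $w$.

Let $\vartheta$ be the polar angle on $N$. Choose a compactly supported $1$-form
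$\kappa$ such that $\kappa-d\vartheta/2\pi$ is smooth near $0$, while away from
$0$ the form $\kappa$ is smooth and $d\kappa=-\phi\,dy_1\wedge dy_2$. To
construct it, take a cutoff $\chi$ equal to $1$ near $0$. The $2$-form
$-\phi\,dy_1\wedge dy_2-d\chi\wedge d\vartheta/2\pi$ has integral $0$, so it has
a smooth compactly supported primitive. Add $\chi\,d\vartheta/2\pi$ to this
primitive. Note that $\kappa$ has integrable coefficients.

The form
$$
\omega_s=\alpha_s+\kappa(\cdot+s\ii)-\kappa
$$
is closed on $N\setminus\{0,-s\ii\}$ and has integer periods and compact support.
So $\omega_s=d\psi_s$ for a smooth function
$\psi_s:N\setminus\{0,-s\ii\}\to\TT$ of bounded support. Put
$$
U(w)=G(w)+\sum_pf(\pi p)\int_{[A_1p,A_2p]}\kappa .
$$
Integrate $\omega_s$ over the segments and sum with the \emph{integer} weights
$f(\pi p)$. By \eqref{push} and \eqref{cob} we get, almost everywhere,
\begin{equation}\label{theta}
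\Theta_s(w)=cs+U(w+s\ii)-U(w)\pmod1,
\end{equation}
where
$$
\Theta_s(w)=m_2\sum_{\lambda\in\Lambda_2}\psi_s(A_2w+\lambda)
-m_1\sum_{\lambda\in\Lambda_1}\psi_s(A_1w+\lambda).
$$

\medskip\noindent\textbf{4. Shearing.}
Choose $v\in W_1$ with $A_2v=\jj$. Then $A_1v=0$. For almost every $w$ the
function $\Theta_s$ is smooth on the line $w+\RR v$. Its derivative along $v$ is
$m_2$ times the $\Lambda_2$-periodization of the coefficient of $dy_2$ in
$\omega_s$. The term $\alpha_s$ contributes exactly $\rho s$. The other two terms
contribute a function whose $L^1(Y)$ norm is bounded independently of $s$. With
$\tau=1/(2|\rho|s)$ it follows that
$$
\Theta_s(w+\tau v)-\Theta_s(w)\longrightarrow\tfrac12\pmod 1
$$
in measure as $s\to\infty$. But $U(w+\tau v)-U(w)\to0$ in measure, so by
\eqref{theta} the same difference tends to $0$. This is a contradiction.
\end{proof}

\section{Rounding flows}\label{s:flows}

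Let $\Delta\subseteq\Gamma$ be a subgroup of rank $d+k$ which contains a lattice.
Write $\Delta=L\oplus\ZZ^k$ with $L$ a lattice. Then $\ZZ^k$ acts freely on the
probability space $X=\RR^d/L$. Each of our three modules $\mathcal F$ is induced
as an $L$-module, so
\begin{equation}\label{hom}
\begin{aligned}
\Tor_q(\mathcal F,R/I_\Delta)&=H_q(\Delta,\mathcal F)\\
&=H_q(\ZZ^k,\mathcal F(X))=H^{k-q}(\ZZ^k,\mathcal F(X)).
\end{aligned}
\end{equation}
Here $\mathcal F(X)$ is the corresponding module of functions on $X$, and the
last equality is Poincar\'e duality. In particular $\FT(X)$ consists of all
measurable functions $X\to\TT$.

We use the following theorem of Feldman and Moore \cite{FM}: for a free action of
a countable group with hyperfinite orbit relation, the cohomology of the group
with coefficients in the measurable functions $X\to\TT$ vanishes in degrees at
least $2$. Measure-preserving actions of $\ZZ^k$ are hyperfinite \cite{OW}. Hence
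\begin{equation}\label{vanish}
H_q(\Delta,\FT)=0\qquad\text{for }q\le k-2 .
\end{equation}

\begin{lemma}\label{lm:tor}
Let $M$ be a finitely generated $R$-module. Suppose that every prime ideal in the
support of $M$ contains $I_\Delta$ for some $\Delta$ as above with $k\ge2$. Then
$\FT\otimes M=0$. If we can always take $k\ge3$, then also $\Tor_1(\FT,M)=0$.
\end{lemma}

\begin{proof}
Using a prime filtration we may assume that $M=R/\mathfrak p$ with
$\mathfrak p\supseteq I_\Delta$. By \eqref{vanish} we have $\FT=I_\Delta\FT$, so
$\FT\otimes M'=0$ for every module $M'$ killed by $I_\Delta$. For the second
claim apply \eqref{vanish} with $q=1$ to the long exact sequence of
$0\to\mathfrak p/I_\Delta\to R/I_\Delta\to M\to0$.
\end{proof}

Localize $Q$ at a prime $\mathfrak p$. We get $e_j=0$ whenever
$I_j\not\subseteq\mathfrak p$. Since $\sum e_j=0$, every prime in the support of
$Q$ contains some $I_i+I_j=I_{L_i+L_j}$ with $i\ne j$. By Lemma~\ref{lm:pair},
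the first part of Lemma~\ref{lm:tor} applies to $Q$.

If we drop measurability and work with everywhere defined functions, then
$\FT(X)$ is coinduced and \eqref{vanish} holds for $q\le k-1$. The same proof
then gives $\Tor_1(\FT,Q)=0$. Together with Lemma~\ref{lm:sets} below, which does
not use measurability, this proves the claim made at the end of
\S\ref{ss:rounding}.

\subsection{The case $k=2$}

Let $\gamma_1,\gamma_2$ generate $\ZZ^2$, and put $\nabla_a=\gamma_a-1$. A
\emph{flow} is a pair $(\phi_1,\phi_2)$ of measurable functions on $X$ with
$\nabla_1\phi_1+\nabla_2\phi_2=0$. The group $H_1(\ZZ^2,\mathcal F(X))$ consists
of the flows modulo those of the form
$$
\curl\theta=(\nabla_2\theta,-\nabla_1\theta).
$$
We shall take $\phi_1,\phi_2$ with values in $\RR^2$ or $\TT^2$. In the real case
we regard the flow as the function $\ii\otimes\phi_1+\jj\otimes\phi_2$, with
values in $\RR^2\otimes\RR^2$.

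Fix a subspace $K\subseteq\RR^2\otimes\RR^2$. Call $a\in\RR^2$ \emph{flexible} if
for every $\varepsilon>0$ and all large $l$ there are functions
$\theta:\ZZ^2\to\RR^2$ and $S_1,S_2:\ZZ^2\to\RR^2\otimes\RR^2$, supported in
$[1,l)^2$, such that
\begin{itemize}
\item $\theta=a$ at all but $\varepsilon l^2$ points of $[0,l)^2$,
\item $|\curl\theta|$, $|S_1|$ and $|S_2|$ are at most $\varepsilon$,
\item $\curl\theta-\nabla_1S_1-\nabla_2S_2$ takes its values in $K$.
\end{itemize}
The flexible vectors form a linear subspace. We produce them from long thin
layers, as in the laminate constructions of the calculus of variations.

\begin{lemma}\label{lm:flexible}
Let $u_1,u_2$ be a basis of $\RR^2$ and suppose that $u_1\otimes a\in K$. Then
$a$ is flexible. If moreover $u_1\otimes a'-u_2\otimes a\in K$, then $a'$ is
flexible.
\end{lemma}

\begin{proof}
We first solve the problem with derivatives in place of differences. In the
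coordinates $y_1,y_2$ given by $u_1,u_2$, the curl of $\theta$ is a constant
multiple of $u_1\otimes\partial_2\theta-u_2\otimes\partial_1\theta$. Take
$\chi_0\in C_c^\infty((0,1)^2)$ equal to $1$ on a square of area close to $1$,
and put $\chi(y)=\chi_0(y_1/r^3,y_2/r^2)$ with $r$ large.

For the first claim let $\theta=a\,\partial_2(y_2\chi)$. Modulo $K$ its curl is
a multiple of $(u_2\otimes a)\,\partial_2(y_2\partial_1\chi)$, and
$y_2\partial_1\chi=O(1/r)$.

For the second claim let $\Phi=\partial_2(y_1y_2\chi)$ and
$\theta=a\,\partial_2\Phi+a'\,\partial_1\Phi$. Its curl is a multiple of
$$
(u_1\otimes a)\,\partial_2^2\Phi
+(u_1\otimes a'-u_2\otimes a)\,\partial_1\partial_2\Phi
-(u_2\otimes a')\,\partial_1^2\Phi .
$$
The first two terms lie in $K$. In the third, $\partial_1^2\Phi$ is the
$\partial_2$-derivative of $\partial_1^2(y_1y_2\chi)=O(1/r)$.

In both cases the gradient of $\theta$ is $O(1/r)$, and $\theta$ has the required
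constant value on most of a parallelogram containing its support. Fill most of a
large square with disjoint translates of this parallelogram, and add the
corresponding translates of our functions.

To discretize, return to the standard coordinates. For a smooth function $F$ let
$F^\flat(z)$ be its mean on $z+[0,1]^2$, and let $F^{(b)}(z)$ be its mean on the
side $y_b=z_b$ of this square, $b=1,2$. Then
$$
(\partial_bF)^\flat=\nabla_bF^{(b)},\qquad
\nabla_b\theta^\flat=(\partial_b\theta)^\flat+\nabla_b(\theta^\flat-\theta^{(b)}),
$$
and $\theta^\flat-\theta^{(b)}=O(1/r)$. So $\theta^\flat$ has the required
properties when $r$ is large.
\end{proof}

\begin{lemma}\label{lm:lift}
Suppose that every vector is flexible. Then every $\TT^2$-valued flow is the
reduction modulo $1$ of a bounded real flow of the form
$\phi'+\nabla_1S_1+\nabla_2S_2$, where $\phi',S_1,S_2$ are bounded and measurable
and $\phi'$ takes values in $K$.
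\end{lemma}

\begin{proof}
Let $\phi$ be the given flow. Choose $l_1,l_2,\dots$ with $l_{t+1}\ge2^tl_t$, so
large that the definition of flexibility applies to both standard basis vectors
with $\varepsilon=2^{-t}$ and $l=l_t$. Taking linear combinations, we get
functions $\theta^a,S_1^a,S_2^a$ for all $a\in[0,1)^2$, with
$\varepsilon=2^{1-t}$.

By the Rokhlin lemma for $\ZZ^2$ \cite{KaW}, there is a measurable family of
disjoint $l_t\times l_t$ squares in the orbits which covers all of $X$ except for
measure $2^{-t}$. Call them $t$-squares. On each $t$-square let $\psi_t$ be the
$\TT^2$-valued solution of $\curl\psi_t=\phi$ which vanishes at the lower left
corner. Put $\psi_t=0$ elsewhere.

If a $t$-square is contained in a $(t+1)$-square, then $\psi_{t+1}-\psi_t$ is
constant on it, equal to $a\bmod1$ for some $a\in[0,1)^2$. Let $\theta_t$ be a
copy of $\theta^a$ on each such square, and $0$ elsewhere. These squares cover
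all but measure $O(2^{-t})$, so $\psi_{t+1}-\psi_t=\theta_t\pmod1$ off a set of
measure $O(2^{-t})$. By the Borel--Cantelli lemma, almost everywhere the sequence
$\psi_t-\sum_{s<t}\theta_s$ is eventually equal to a limit $\psi$, and
$\curl\psi_t$ is eventually equal to $\phi$.

Lift $\psi$ to a function $\widetilde\psi$ with values in $[0,1)^2$. Then
$$
\curl\widetilde\psi+\sum_t\curl\theta_t
$$
is a bounded real flow which reduces to $\phi$. It has the stated form, since
$\curl\widetilde\psi$ is a sum of differences of bounded functions, and the
series formed from the copies of $S_1^a$ and $S_2^a$ converge uniformly.
\end{proof}

Taking $K=\RR^2\otimes\RR^2$, we see that $H_1(\Delta,\FR)\to H_1(\Delta,\FT)$ is
onto for $k=2$. This special case is essentially the flow rounding of Marks and
Unger \cite{MU}. Together with \eqref{vanish} it shows that
$\FZ/I_\Delta\FZ\to\FR/I_\Delta\FR$ is bijective for all $k\ge2$. Hence
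\begin{equation}\label{iso}
\FZ\otimes M\cong\FR\otimes M\quad
\text{if }M\text{ is killed by some }I_i+I_j,\ i\ne j .
\end{equation}

\section{The non-elliptic case}\label{s:nonelliptic}

\begin{lemma}\label{lm:triple}
If $n=3$ and the three lattices have rank $d+2$ and are not elliptic, then $Q$ is
good.
\end{lemma}

\begin{proof}
Write $I=I_\Gamma=I_1+I_2+I_3$, and use the notation of \S\ref{s:plane}.

\medskip\noindent\textbf{1. Reduction to a connecting map.}
For $r\in I_3$ we have $re_1=-re_2$. Hence $I_3Q$ is killed by $I_1+I_2$, and
similarly for $I_1Q$ and $I_2Q$. It follows that the kernel of the surjection
$I_1Q\oplus I_2Q\oplus I_3Q\to IQ$ is killed by $I$. By \eqref{iso} and right
exactness, $\FZ\otimes IQ\cong\FR\otimes IQ$. The quotient $Q/IQ$ is $\ZZ^2$,
with basis $e_2,e_3$, and \eqref{iso} applies to it as well. Compare the exact
sequences
$$
H_1(\Gamma,\mathcal F)^2\xrightarrow{\ \partial\ }\mathcal F\otimes IQ
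\longrightarrow\mathcal F\otimes Q\longrightarrow\mathcal F\otimes(Q/IQ)
$$
for $\mathcal F=\FZ$ and $\mathcal F=\FR$. A diagram chase shows that $Q$ is good
provided that
\begin{equation}\label{goal}
\text{every class in }H_1(\Gamma,\FR)^2\text{ is an integer class plus an element
of }\ker\partial .
\end{equation}

\medskip\noindent\textbf{2. Computing $\partial$.}
The groups $L_i+L_j$ have finite index in $\Gamma$, so $\Gamma$ acts on $IQ$
through a finite quotient, and $Q\otimes_\ZZ\RR$ has finite dimension. Decompose
it as $Q'\oplus Q''$, where $I$ acts nilpotently on $Q'$ and $IQ''=Q''$. Over
$\FR$ the map $\partial$ is the connecting map of
$0\to IQ'\to Q'\to\RR^2\to0$. The action on $IQ'$ is unipotent and of finite
order, hence trivial. Therefore $(\gamma,e)\mapsto(\gamma-1)e$ extends to a
linear map
$$
\beta:W\otimes\RR^2\longrightarrow IQ',
$$
which vanishes on each $W_j\otimes e_j$.

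Take a basis of $\Gamma$ consisting of a basis of $L=\Gamma\cap W_1$ and two more
elements $\gamma_1,\gamma_2$. A class $h\in H_1(\Gamma,\FR)^2$ is given by
functions $\phi_\gamma\in\FR^2$, indexed by this basis, with
$\sum(\gamma-1)\phi_\gamma=0$. We have
$$
\partial h=\beta\Big(\sum_\gamma\gamma\otimes\phi_\gamma\Big)
\quad\text{in }(\FR/I\FR)\otimes_\RR IQ'.
$$
Multiply the identity $\sum(\gamma-1)\phi_\gamma=0$ by a linear form $\lambda$ on
$\RR^d$. Since
$\lambda\cdot(\gamma-1)\phi=(\gamma-1)(\lambda\phi)-\lambda(\gamma)\,\gamma\phi$,
we get $\sum\lambda(\gamma)\phi_\gamma\in I\FR^2$. Now $\gamma-A_1\gamma$ is a
linear function of $\pi\gamma$, so in the formula for $\partial h$ we may replace
$\gamma\otimes\phi_\gamma$ by $A_1\gamma\otimes\phi_\gamma$. Only
$\gamma_1,\gamma_2$ remain.

Identify $N$ with $\RR^2$ through the basis $A_1\gamma_1,A_1\gamma_2$. The
$L$-periodizations of $\phi_{\gamma_1},\phi_{\gamma_2}$ form the flow $\phi$ on
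$X=\RR^d/L$ which represents $h$ in \eqref{hom}. We have shown that
$\partial h$ is the class of $\beta(\phi)$ modulo differences of bounded
functions.

Because $e_1+e_2+e_3=0$, for every $v\in W$ we have
$$
B_2v\otimes e_2+B_3v\otimes e_3=\sum_{j=1}^3(A_jv-v)\otimes e_j ,
$$
and $A_jv-v\in W_j$. So $\beta$ vanishes on
$$
K=\{B_2v\otimes e_2+B_3v\otimes e_3:\ v\in W\}\subseteq N\otimes\RR^2 .
$$
If every vector is flexible for this $K$, then Lemma~\ref{lm:lift} replaces
$\phi$ by a flow which is congruent to it modulo $1$ and represents an element of
$\ker\partial$. This gives \eqref{goal}.

\medskip\noindent\textbf{3. Every vector is flexible.}
If $\dim K\ge3$, then $K$ meets the plane $N\otimes a$ nontrivially for every
$a\ne0$, and Lemma~\ref{lm:flexible} applies.

Otherwise $B_3=TB_2$ and $K=\{u\otimes e_2+Tu\otimes e_3:u\in N\}$. By
Lemma~\ref{lm:T}, the map $T$ has real eigenvalues and is not a scalar. If
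$Tu_1=tu_1$ with $u_1\ne0$, then $a=e_2+te_3$ satisfies $u_1\otimes a\in K$ and
is flexible. Two distinct eigenvalues give two independent flexible vectors. If
$t$ is a double eigenvalue, choose $u_2$ with $Tu_2=tu_2-u_1$. Then
$u_1\otimes e_3-u_2\otimes a\in K$, so $e_3$ is flexible too.
\end{proof}

\begin{lemma}\label{lm:good}
If no three of the lattices are elliptic and no four have rank $d+2$, then $Q$ is
good.
\end{lemma}

\begin{proof}
Let $F$ range over the subfamilies of rank $d+2$, and let $Q_F$ be the $R$-module
with generators $e_j$, $j\in F$, defined like $Q$. If $F=\{i,j\}$ then
$Q_F=R/(I_i+I_j)$, which is good by \eqref{iso}. If $|F|=3$ then $Q_F$ is induced
from the module of Lemma~\ref{lm:triple}, and is good as well.

For $r\in\prod_{l\notin F}I_l$ the rule $e_j\mapsto re_j$ defines a homomorphism
$Q_F\to Q$. Sum these over all $F$ and over finitely many generators $r$ of each
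product. We get a map $\Psi:M\to Q$ with $M$ good. The first part of
Lemma~\ref{lm:tor} applies to each $Q_F$, so $\FT\otimes\ker\Psi=0$.

Let $\mathfrak p$ be a prime in the support of $Q$, and let
$J=\{j:I_j\subseteq\mathfrak p\}$, so that $|J|\ge2$. If $J$ has rank $d+2$, then
one of the generators $r$ for $F=J$ lies outside $\mathfrak p$, and $\Psi$ is
onto after localizing at $\mathfrak p$. So the support of
$\operatorname{coker}\Psi$ contains only primes for which $J$ has rank at least
$d+3$. By Lemma~\ref{lm:tor}, $\Tor_1(\FT,\operatorname{coker}\Psi)=0$.

The two vanishing statements show that $\Tor_1(\FT,M)\to\Tor_1(\FT,Q)$ is onto.
Since $M$ is good, so is $Q$.
\end{proof}

\section{From functions to sets}\label{s:sets}

\begin{lemma}\label{lm:sets}
If $g\in\FZ$ tiles with every $L_j$ at level $1$, then for every large integer
$m$ some bounded measurable set tiles with every $L_j$ at level $m$.
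\end{lemma}

\begin{proof}
\textbf{1. A nonnegative function.}
Given a large $m$, choose $r$ with $\sum_{\ell\in L_1}(r-|\ell|)_+=m$. Round each
term up or down to an integer $\nu(\ell)$, keeping the sum equal to $m$. The
function $g_0=\sum\nu(\ell)\,g(\cdot-\ell)$ tiles with every $L_j$ at level $m$.
Since $g$ tiles with $L_1$ at level $1$,
$$
g_0(x)=(r-|x|)_++O(1),
$$
with constants independent of $r$. Also $g_0$ vanishes for $|x|>r+O(1)$. So its
negative part is $O(1)$ and lives in the shell $|x|=r+O(1)$.

Cut the shell into $O(1)$ sectors of angular radius at most $1/(8n)$. Consider a
sector with central direction $\omega$, and let $h\ge0$ be the negative part of
$g_0$ on it. Pick $\ell_j\in L_j$ within $O(1)$ of $r\omega/(2n)$, and add to
$g_0$ the function
$$
\prod_{j=1}^n(1-\ell_j)\,h ,
$$
where the product is taken in $R$. This function tiles with every $L_j$ at level
$0$. It is the sum of $h$ and of terms of size $O(1)$ supported in
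$|x|\le r-r/(4n)$, where $g_0\ge r/(4n)-O(1)$. After treating all the sectors we
have, for large $r$, a function $g_1\ge0$ in $\FZ$ which tiles at level $m$.

\medskip\noindent\textbf{2. A set.}
We separate the layers of $g_1$ by a device in the style of Prouhet's solution of
the Tarry--Escott problem. Take any integer $q\ge\sup g_1$ and put
$E_a=\{g_1\ge a\}$ for $1\le a\le q$. Choose $\ell_j\in L_j$ so that the sums
$\sum k_j\ell_j$, $0\le k_j<q$, are farther apart than the diameter of $E_1$. Let
$C_a$ be the set of those sums with $\sum k_j\equiv a\pmod q$. Modulo any one
$L_j$, the sets $C_1,\dots,C_q$ give the same multiset of $q^{n-1}$ points.
Therefore the disjoint union $\bigcup_a(E_a+C_a)$ tiles with every $L_j$ at level
$mq^{n-1}$.

Repeating the construction with $m$ and $q$ large primes, we get a second level
coprime to the first. Disjoint unions of translates of the two sets give all
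large levels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
By Lemma~\ref{lm:good} and \S\ref{ss:rounding}, (a) implies (b). By
Lemma~\ref{lm:sets}, (b) implies (c), which clearly implies (d). By
Theorem~\ref{th:BL}, (d) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rotations}]
The lattices $u\ZZ[i]$ are self-dual. So two of them have a dense sum if
$u/u'\notin\QQ(i)$, and are commensurable otherwise.

Suppose that $a_1u_1+a_2u_2=a_3u_3$ with nonzero Gaussian integers $a_j$, and
that no ratio of two of $u_1,u_2,u_3$ lies in $\QQ(i)$. Let $P_j$ be
multiplication by $a_ju_j$. Then
$$
\det(sP_1+tP_2)=|sa_1u_1+ta_2u_2|^2 .
$$
This form is definite. Otherwise $z=a_1u_1/(a_2u_2)$ would be real, with $z^2$
and $(1+z)^2$ rational, and so $z$ would be rational. The three lattices are thus
elliptic, and Theorem~\ref{th:BL} excludes a bounded common multi-tile.

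Suppose that there is no such triple. Choose one $u$ from each commensurability
class, and an integer $q$ such that each $qu\ZZ[i]$ is contained in all the
lattices of its class. The lattices $qu\ZZ[i]$ have equal volumes and pairwise
dense sums, and any three of them have rank $6$. After rescaling,
Theorem~\ref{th:criterion} gives them a bounded measurable common multi-tile. (If
there is only one class, take a fundamental square.) A set that tiles with
$qu\ZZ[i]$ at level $m$ tiles with each lattice of its class at level $q^2m$.
\end{proof}

\end{document}
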